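\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ol}{\overline}
\newcommand{\Cu}{\C_{\mathrm u}(X)}
\newcommand{\Calg}{C^*_{\mathrm{u,alg}}(X)}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\ran}{\mathrm{ran}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmintro}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Amenability criteria for uniform Roe algebras]{A short proof of the amenability criteria for uniform Roe algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

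\begin{abstract}
Ara, Li, Lled\'o and Wu characterized the amenability of a metric space of bounded geometry in terms of algebraic amenability, the F\o lner property, traces, proper infiniteness, Leavitt subalgebras and $K_0$, for an arbitrary $C^*$-norm on the translation algebra. We derive their theorem from two elementary lemmas. In the amenable case, we cut down by a F\o lner set inside the algebra and estimate a rank. In the non-amenable case, one minimal choice gives an exactly $n$-to-one map of bounded displacement. The proof needs no representation theory and no invariant means, and it does not quote the theorems of Tarski, Hall or Schr\"oder--Bernstein.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

F\o lner \cite{Fol} showed that a group is amenable precisely when it has finite subsets with arbitrarily small relative boundary. Block and Weinberger \cite{BW} made this the definition of amenability for metric spaces. A discrete space without such subsets admits a paradoxical decomposition, by work of Deuber, Simonovits and S\'os \cite{DSS} and of Ceccherini-Silberstein, Grigorchuk and de la Harpe \cite{CGH}.

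This dichotomy can be read off from the algebra generated by the partial translations of the space. For groups, Elek \cite{Elek} detected it through traces and $K_0$, and R\o rdam and Sierakowski \cite{RS} through proper infiniteness; for coarse spaces see \cite[Theorem~4.6]{Roe}. Ara, Li, Lled\'o and Wu added algebraic amenability in \cite{ALLW1}, and then obtained the following general statement \cite[Theorem~4.9]{ALLW2}.

\begin{thmintro}[cf.\ Theorem~\ref{thm:main}]
Let $X$ be an extended metric space of bounded geometry, and let $\cA$ be a unital pre-$C^*$-algebra in which the translation algebra $\Cu$ is a dense $*$-subalgebra. Fix $k\geq1$ and $n\geq2$. Each of the following is equivalent to the amenability of $X$: the algebra $\Calg$ is algebraically amenable; $\cA$ is F\o lner; $\cA$ has a tracial state; $M_k(\cA)$ is not properly infinite; $\cA$ has no unital $*$-subalgebra isomorphic to $L(1,n)$; it has none isomorphic to $L_\infty$; $[1]_0\neq[0]_0$ in $K_0(\cA)$.
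\end{thmintro}

The original proof reaches the F\o lner property and the trace through Theorems~3.8 and~3.17 of \cite{ALLW2}. These rest on the theory of semi-pre-$C^*$-algebras, on the Connes--B\'edos correspondence between hypertraces and F\o lner projections \cite{Con,Bed}, and on theorems of Arveson, Stinespring and Voiculescu. For the converse it quotes Tarski's alternative, which is proved in \cite{ALLW1} with an infinite version of Hall's theorem and a separate Schr\"oder--Bernstein argument. A later version for inverse semigroups, by Ara, Lled\'o and Mart\'inez \cite{ALM}, concerns the spatial completion and uses a type semigroup.

In this note each of the two routes is replaced by one lemma. For a finite set $F$, the corner $P_F\cA P_F$ is an algebra of matrices whatever the norm of $\cA$ is, and compression to it is multiplicative up to an error of rank at most the size of the boundary of $F$ (Lemma~\ref{lem:corner}). If $X$ is not amenable, a minimal expanding set of arrows is already an exact paradoxical decomposition (Lemma~\ref{lem:arrows}). Apart from Zorn's lemma and first facts about $C^*$-algebras, we quote only the simplicity of the Leavitt algebras. As in \cite{ALLW2}, its sole use is to see that certain homomorphisms are injective.

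The ingredients have clear precedents. Deleting elements until Hall's condition is minimally satisfied, and then counting unions and intersections, is Rado's proof of the marriage theorem \cite{Rado}. Our modification is to count $F$ as part of its own neighbourhood, which makes the resulting decomposition exhaust $X$. The conclusion of Lemma~\ref{lem:arrows} is known: compare \cite{DSS,CGH} and the spanning forest theorem of Benjamini and Schramm \cite{BS}, who also study edge-minimal expanding graphs. Compression by F\o lner projections is standard \cite{Con,Bed,AL}. Lemma~\ref{lem:corner} combines two observations that appear in \cite[Corollary~4.13 and Lemma~4.15]{ALLW2} after the main theorem, and the point is that they suffice to prove it. The remaining formal implications follow \cite{ALLW1,ALLW2}.

Section~\ref{sec:def} fixes the definitions, Section~\ref{sec:paradox} treats non-amenable spaces, and Section~\ref{sec:main} proves the theorem. A final subsection, not needed for that proof, recovers the other two results stated in the introduction of \cite{ALLW2}.

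\medskip
\noindent\textbf{Conventions:} Algebras are complex. We write $\ol\cA$ for the completion of a pre-$C^*$-algebra, $\tr$ for the normalized trace on matrices, and $\|D\|_{2,\tr}=\tr(D^*D)^{1/2}$. The abbreviation u.c.p.\ means unital completely positive.

\section{Basic definitions}\label{sec:def}

\subsection{Metric spaces and translation algebras}
Throughout, $(X,d)$ is a non-empty extended metric space, so $d$ may take the value $\infty$. We assume only that balls of finite radius are finite, which is weaker than bounded geometry. For $F\subset X$ and $R>0$ put
\[
N_RF=\{x: d(x,F)\leq R\},\qquad \partial_RF=N_RF\cap N_R(X\setminus F).
\]
Since balls are finite, finite distances to subsets are attained. The definitions and the triangle inequality then give
\begin{equation}\label{eq:incl}
\begin{gathered}
N_RF\subset F\cup\partial_RF,\qquad N_R(F\setminus\partial_RF)\subset F,\\
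\partial_R(N_RF)\subset N_{2R}F\setminus F .
\end{gathered}
\end{equation}

\begin{definition}
The space $X$ is \emph{amenable} if for all $R,\varepsilon>0$ some finite non-empty $F\subset X$ satisfies $|\partial_RF|\leq\varepsilon|F|$.
\end{definition}

A \emph{partial translation} is a bijection $t$ between subsets of $X$ with $\sup_x d(x,t(x))<\infty$. It defines a partial isometry $V_t$ on $\ell^2(X)$, which sends $\delta_x$ to $\delta_{t(x)}$ for $x\in\dom(t)$ and to $0$ otherwise. The identity map of a subset $A$ gives the projection $P_A$ onto $\ell^2(A)$. The $V_t$ span a unital $*$-algebra, the \emph{translation algebra} $\Cu$. Together with $\ell^\infty(X)$ they generate the \emph{algebraic uniform Roe algebra} $\Calg$. Every $b\in\Calg$ has \emph{propagation at most $R$} for some finite $R$, meaning that each $b\delta_x$ is supported in $N_R\{x\}$.

\subsection{Algebras and pre-$C^*$-algebras}
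Positivity in a unital pre-$C^*$-algebra $\cA$ is inherited from $\ol\cA$. Since $-\|a\|1\leq a\leq\|a\|1$ for self-adjoint $a$, every state of $\cA$ is bounded and extends to a state of $\ol\cA$.

\begin{definition}\leavevmode
\begin{itemize}
\item[(i)] An algebra $\cB$ is \emph{algebraically amenable} if for every finite $S\subset\cB$ and $\varepsilon>0$ there is a finite-dimensional subspace $0\neq W\subset\cB$ with $\dim(bW+W)\leq(1+\varepsilon)\dim W$ for all $b\in S$.
\item[(ii)] A unital pre-$C^*$-algebra $\cA$ is \emph{F\o lner} if there is a net of u.c.p.\ maps $\varphi_i$ from $\cA$ to matrix algebras with $\|\varphi_i(ab)-\varphi_i(a)\varphi_i(b)\|_{2,\tr}\to0$ for all $a,b\in\cA$.
\item[(iii)] A unital algebra is \emph{properly infinite} if it has orthogonal idempotents $e_1,e_2$ equivalent to $1$, that is, of the form $e_j=x_jy_j$ with $y_jx_j=1$.
\end{itemize}
\end{definition}

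For $n\geq2$, the \emph{Leavitt algebra} $L(1,n)$ is the universal unital $*$-algebra on generators $s_1,\dots,s_n$ with
\begin{equation}\label{eq:leavitt}
s_i^*s_j=\delta_{ij}1,\qquad \sum_{j=1}^n s_js_j^*=1 .
\end{equation}
The algebra $L_\infty$ has generators $s_1,s_2,\dots$ subject only to $s_i^*s_j=\delta_{ij}1$. All of these algebras are simple; see \cite[Theorem~2]{Lea} and \cite[Theorem~4.3]{AGP}.

\section{Paradoxical decompositions of non-amenable spaces}\label{sec:paradox}

\begin{lemma}\label{lem:arrows}
Let $n\geq2$ be an integer and $R>0$. Suppose that $|N_RF|\geq n|F|$ for every finite $F\subset X$. Then there is a map $p\colon X\to X$ with $d(x,p(x))\leq R$ and $|p^{-1}(x)|=n$ for all $x\in X$.
\end{lemma}

\begin{proof}
An \emph{arrow} $x\to y$ is an ordered pair with $d(x,y)\leq R$. For a set $E$ of arrows let
\[
E[F]=F\cup\{y: (x\to y)\in E\text{ for some }x\in F\},
\]
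and call $E$ \emph{expanding} if $|E[F]|\geq n|F|$ for all finite $F$. The set of all arrows is expanding. Each of these inequalities involves only finitely many arrows, so the intersection of a chain of expanding sets is expanding. By Zorn's lemma there is a minimal expanding set $E$. From now on all arrows belong to $E$.

Deleting an arrow $x\to y$ removes at most the point $y$ from each $E[F]$, and by minimality it violates one of the inequalities. So the arrow has a \emph{witness}: a finite set $F\ni x$ such that
\[
|E[F]|=n|F|,\qquad y\notin F,\qquad\text{no other point of $F$ has an arrow to $y$.}
\]

\emph{At most one arrow ends at each point.} Suppose that two different arrows end at $y$, with witnesses $F$ and $G$. Then $y$ lies in $E[F]\cap E[G]$ but not in its subset $E[F\cap G]$. Since $E[F\cup G]=E[F]\cup E[G]$, we get
\[
n|F\cup G|+n|F\cap G|\leq|E[F\cup G]|+|E[F\cap G]|<|E[F]|+|E[G]|=n|F|+n|G|.
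\]
This is absurd, as the two ends are equal. We may therefore define $p(y)=x$ if there is an arrow $x\to y$, and $p(y)=y$ if no arrow ends at $y$.

\emph{Every fibre has at least $n$ points.} If no arrow ends at $x$, then $p^{-1}(x)=E[\{x\}]$, which has at least $n$ points. Otherwise let $F$ be a witness of the arrow ending at $x$. Then $x\in E[F]\setminus F$, so $E[F\cup\{x\}]=E[F]\cup p^{-1}(x)$. Hence $n(|F|+1)\leq n|F|+|p^{-1}(x)|$.

\emph{Every fibre has exactly $n$ points.} As $|E[\{x\}]|\geq2$, some arrow starts at $x$. Its witness $F$ contains $x$, and $p^{-1}(F)\subset E[F]$ gives $\sum_{z\in F}|p^{-1}(z)|\leq n|F|$. By the previous step every summand equals $n$.
\end{proof}

\begin{proposition}\label{prop:isom}
If $X$ is not amenable, then for every $n\geq2$ there are $s_1,\dots,s_n\in\Cu$ satisfying \eqref{eq:leavitt}.
\end{proposition}

\begin{proof}
There are $r,\varepsilon>0$ with $|\partial_rG|\geq\varepsilon|G|$ for all finite $G$. Taking $G=N_rF$ and using \eqref{eq:incl}, we get $|N_{2r}F|\geq(1+\varepsilon)|F|$ for all finite $F$. By iteration, $|N_{2mr}F|\geq(1+\varepsilon)^m|F|$. So Lemma~\ref{lem:arrows} applies with $R=2mr$ for large $m$. Enumerate each fibre as $p^{-1}(x)=\{t_1(x),\dots,t_n(x)\}$. The $t_j$ are partial translations with domain $X$ whose ranges partition $X$. Take $s_j=V_{t_j}$.
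\end{proof}

\section{Amenability criteria for uniform Roe algebras}\label{sec:main}

Fix a unital pre-$C^*$-algebra $\cA$ containing $\Cu$ as a dense $*$-subalgebra. By density the two algebras have the same unit. Norms below are those of $\ol\cA$; no relation to the operator norm on $\ell^2(X)$ is assumed.

\begin{lemma}\label{lem:corner}
For finite non-empty $F\subset X$, the formula $\varphi_F(a)=P_FaP_F$ defines a u.c.p.\ map $\ol\cA\to M_{|F|}(\C)$. The defect $D_F(a,b)=\varphi_F(ab)-\varphi_F(a)\varphi_F(b)$ has norm at most $\|a\|\|b\|$. If $b\in\Cu$ has propagation at most $R$, then
\[
\|D_F(a,b)\|_{2,\tr}\leq\|a\|\,\|b\|\left(\frac{|\partial_RF|}{|F|}\right)^{1/2}.
\]
\end{lemma}

\begin{proof}
The algebra $P_F\Cu P_F$ is finite-dimensional and dense in $P_F\ol\cA P_F$, so the two are equal. This identifies the $C^*$-algebra $P_F\ol\cA P_F$ with a unital $*$-subalgebra of $\cL(\ell^2(F))=M_{|F|}(\C)$. The identification is a $*$-isomorphism of $C^*$-algebras, hence isometric and completely positive. Thus $\varphi_F$ is u.c.p., and
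\[
D_F(a,b)=P_F\,a\,(1-P_F)\,b\,P_F
\]
has norm at most $\|a\|\|b\|$. If $b\in\Cu$ has propagation at most $R$, then $(1-P_F)bP_{F\setminus\partial_RF}=0$ by \eqref{eq:incl}. So the matrix $D=D_F(a,b)$ vanishes on $\ell^2(F\setminus\partial_RF)$ and has rank at most $|\partial_RF|$. Finally, $\|D\|_{2,\tr}^2\leq\|D\|^2\operatorname{rank}(D)/|F|$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $X$ and $\cA$ be as above, and let $k\geq1$ and $n\geq2$ be integers. The following are equivalent.
\begin{itemize}
\item[(1)] $X$ is amenable.
\item[(2)] $\Calg$ is algebraically amenable.
\item[(3)] $\cA$ is F\o lner.
\item[(4)] $\cA$ has a tracial state.
\item[(5)] $M_k(\cA)$ is not properly infinite.
\item[(6)] No unital $*$-subalgebra of $\cA$ is isomorphic to $L(1,n)$.
\item[(6$'$)] No unital $*$-subalgebra of $\cA$ is isomorphic to $L(1,2)$.
\item[(6$''$)] No unital $*$-subalgebra of $\cA$ is isomorphic to $L_\infty$.
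\item[(7)] $[1]_0\neq[0]_0$ in the algebraic $K$-group $K_0(\cA)$.
\end{itemize}
\end{theorem}

\begin{proof}
We first show that (1) implies all the other conditions. Under (1), choose finite non-empty sets $F_i$ with $|\partial_iF_i|\leq|F_i|/i$. Then $|\partial_RF_i|/|F_i|\to0$ for every $R$.

(1) $\Rightarrow$ (2): Choose a base point in each class of the equivalence relation $d(x,y)<\infty$, and let $o(x)$ be the base point in the class of $x$. Let $w_x\in\Cu$ be the matrix unit sending $\delta_{o(x)}$ to $\delta_x$. The $w_x$ are linearly independent. Put $W_i=\operatorname{span}\{w_x:x\in F_i\}$. If $b\in\Calg$ has propagation at most $R$, then
\[
bw_x=\sum_{y\in N_R\{x\}}\langle b\delta_x,\delta_y\rangle\,w_y .
\]
Hence $\dim(bW_i+W_i)\leq|N_RF_i|\leq|F_i|+|\partial_RF_i|$, while $\dim W_i=|F_i|$.

(1) $\Rightarrow$ (3): By Lemma~\ref{lem:corner}, $\|D_{F_i}(a,b)\|_{2,\tr}\to0$ for $a\in\cA$ and $b\in\Cu$. The maps $b\mapsto D_{F_i}(a,b)$ are linear and uniformly bounded, so by density the same holds for all $b\in\cA$.

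(3) $\Rightarrow$ (4): The states $\tau_i=\tr\circ\varphi_i$ satisfy $\tau_i(ab)-\tau_i(ba)\to0$, because $|\tr(D)|\leq\|D\|_{2,\tr}$ and $\tr$ is a trace. Any weak$^*$ cluster point of $(\tau_i)$ is a tracial state.

(4) $\Rightarrow$ (5): A tracial state $\tau$ of $\cA$ gives a tracial state $\sigma=\tr\otimes\tau$ of $M_k(\ol\cA)$. If $e_1,e_2$ are orthogonal idempotents equivalent to $1$, then $e=1-e_1-e_2$ is an idempotent with $\sigma(e)=-1$. But idempotents have non-negative trace, by a standard computation (cf.\ \cite[Proposition~4.6.2]{Bla}). Indeed, $z=1+(e-e^*)^*(e-e^*)$ is positive and invertible with $ez=ze=ee^*e$, so
\[
\sigma(e)=\sigma(ee^*ez^{-1})=\sigma(e^*ez^{-1})=\sigma(z^{-1/2}e^*ez^{-1/2})\geq0 .
\]

(5) $\Rightarrow$ (6), (6$'$), (6$''$): A unital copy of any of these Leavitt algebras gives orthogonal idempotents $1_k\otimes s_1s_1^*$ and $1_k\otimes s_2s_2^*$ in $M_k(\cA)$, both equivalent to the unit.

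(4) $\Rightarrow$ (7): The formula $[e]_0\mapsto\sum_j\tau(e_{jj})$ defines a homomorphism $K_0(\cA)\to\C$ sending $[1]_0$ to $1$.

\smallskip
Since (3), (4) and (5) imply (6), it remains to show that (2), (6), (6$'$), (6$''$) and (7) all fail when $X$ is not amenable. Proposition~\ref{prop:isom} gives unital $*$-homomorphisms from $L(1,n)$ and $L(1,2)$ to $\Cu$. Let $s_1,s_2$ be the images of the generators of $L(1,2)$. The elements $s_2^{j-1}s_1$, $j\geq1$, satisfy the relations of $L_\infty$ and give a third such homomorphism. All three are injective by simplicity, so (6), (6$'$) and (6$''$) fail. Next, $[1]_0=[s_1s_1^*]_0+[s_2s_2^*]_0=2[1]_0$, so (7) fails.

Finally, let $0\neq W\subset\Calg$ be a finite-dimensional subspace with $\dim(s_jW+W)\leq(1+\varepsilon)\dim W$ for $j=1,2$. The map $(v,w)\mapsto s_1v+s_2w$ is injective, as multiplication by $s_1^*$ and $s_2^*$ shows. Therefore
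\[
2\dim W\leq\dim(W+s_1W+s_2W)\leq(1+2\varepsilon)\dim W .
\]
This forces $\varepsilon\geq1/2$, so (2) fails.
\end{proof}

\begin{remark}
The proof covers the usual variants of these conditions. In (2), any algebra between $\Cu$ and $\Calg$ may be used, since the $w_x$ and the $s_j$ lie in $\Cu$. In (5), proper infiniteness may be defined by isometries, since the $s_j$ are isometries. In (3), we constructed maps that are u.c.p.\ on $\ol\cA$, and we used only that given maps are unital and positive. So it makes no difference whether $M_m(\cA)$ carries the cone inherited from $M_m(\ol\cA)$ or the possibly smaller cone used in \cite{ALLW2}.
\end{remark}

\subsection{Dense subalgebras and traces}
The rank estimate of Lemma~\ref{lem:corner} also gives \cite[Theorem~3.17(i)]{ALLW2}, which the proof above bypasses.

\begin{proposition}
A unital $C^*$-algebra with an algebraically amenable dense subalgebra $\cB$ is F\o lner.
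\end{proposition}

\begin{proof}
Take a net of nonzero finite-dimensional subspaces $W_i\subset\cB$ such that $\dim(bW_i+W_i)/\dim W_i\to1$ for all $b\in\cB$. In a faithful unital representation, finitely many vectors separate the elements of $W_i$. So in an infinite multiple of that representation there is a vector $\xi_i$ for which $w\mapsto w\xi_i$ is injective on $W_i$. Let $\varphi_i$ be the compression to $W_i\xi_i$. For $b\in\cB$, the defect $\varphi_i(ab)-\varphi_i(a)\varphi_i(b)$ has norm at most $\|a\|\|b\|$ and kills $w\xi_i$ whenever $w,bw\in W_i$. Its rank is thus at most $\dim(bW_i+W_i)-\dim W_i$. Conclude as in Lemma~\ref{lem:corner} and (1) $\Rightarrow$ (3).
\end{proof}

The last statement contains the amenability of all traces on the reduced and maximal uniform Roe algebras \cite[Corollary~4.18]{ALLW2}. We follow the argument given there, but work directly in an arbitrary faithful representation.

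\begin{proposition}
Let $\ol\cA\subset\cL(\cH)$ be a faithful unital representation. Every tracial state $\tau$ of $\ol\cA$ is amenable: it extends to a state $\psi$ of $\cL(\cH)$ with $\psi(aT)=\psi(Ta)$ for all $a\in\ol\cA$ and $T\in\cL(\cH)$.
\end{proposition}

\begin{proof}
For each base point $o$ pick a unit vector $\xi_o\in P_{\{o\}}\cH$, and set $\xi_x=w_x\xi_{o(x)}$. These are unit vectors, and $V_t\xi_x$ equals $\xi_{t(x)}$ for $x\in\dom(t)$ and $0$ otherwise. The finitely additive probability measure $\mu(A)=\tau(P_A)$ is invariant under partial translations, since $\tau(V_t^*V_t)=\tau(V_tV_t^*)$. The state $\psi(T)=\int\langle T\xi_x,\xi_x\rangle\,d\mu(x)$ therefore satisfies
\[
\psi(TV_t)=\int_{\dom(t)}\langle T\xi_{t(x)},\xi_x\rangle\,d\mu(x)
=\int_{\ran(t)}\langle T\xi_y,\xi_{t^{-1}(y)}\rangle\,d\mu(y)=\psi(V_tT).
\]
By linearity and density, $\psi(Ta)=\psi(aT)$ for all $a\in\ol\cA$.

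Now $\psi|_{\ol\cA}$ and $\tau$ are tracial states that agree on every $P_A$, and such values determine a tracial state $\sigma$. Indeed, given $t$, the graph joining $x$ to $t(x)$ whenever $t(x)\neq x$ has degree at most two. Greedy colouring splits $X$ into sets $A_1,A_2,A_3$ containing no edge, and then
\[
\sigma(V_t)=\sum_{j=1}^3\sigma(P_{A_j}V_tP_{A_j})=\sigma\big(P_{\{x\,:\,t(x)=x\}}\big).
\]
Hence $\psi$ extends $\tau$.
\end{proof}

\end{document}
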